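\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathrm V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Torsion units of odd order for $\PSL(2,q)$]{A short proof of the Zassenhaus Conjecture for units of $\Z\PSL(2,q)$ of order coprime with $2q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 16S34}

\begin{document}

\begin{abstract}
The Zassenhaus Conjecture predicts that the torsion units of the integral group ring of a finite group $G$ are, up to sign and conjugation in $\Q G$, the elements of $G$. Margolis, del R\'io and Serrano confirmed this for the units of $\Z\PSL(2,q)$ of order coprime with $2q$, and deduced the full conjecture for $\PSL(2,p)$ when $p$ is a Fermat or Mersenne prime. We give a short proof of their theorem. The main step is a Galois argument showing that the difference of two consecutive Brauer characters in a standard family restricts to a genuine character of the cyclic group generated by the unit.
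\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Two units of $\Z G$ are called rationally conjugate if some unit of $\Q G$ conjugates one to the other. Much of the work on torsion units of $\Z G$ has been guided by the following statement from \cite{Zas}.

\begin{quote}
\textbf{Zassenhaus Conjecture:} Every torsion unit of $\Z G$ is rationally conjugate to an element of $\pm G$.
\end{quote}

It is true for nilpotent groups \cite{Wei} and for cyclic-by-abelian groups \cite{CMR}, but it fails for certain metabelian groups \cite{EM18}. Among non-abelian simple groups, the positive results concern the family $\PSL(2,q)$, see \cite{LP,Her,MRS,EM24}. The purpose of this note is to give a simpler proof of the next theorem, which was conjectured at the end of \cite{Mar} and established by Margolis, del R\'io and Serrano \cite[Theorem~1.1]{MRS}.

\begin{theorem}\label{Main}
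Let $q$ be a prime power and $G=\PSL(2,q)$. If $u$ is a torsion unit of $\Z G$ whose order is coprime with $2q$, then $u$ is rationally conjugate to an element of $G$.
\end{theorem}

Like the original proof, ours is a form of the HeLP Method of Luthar and Passi \cite{LP} and Hertweck \cite{Her}, applied to the Brauer characters $\psi_m$ of degree $2m+1$ afforded by symmetric powers. We also keep the frame of \cite[Section~4]{MRS}: the character $\psi_1$ predicts the value of every $\psi_m$ at $u$, and one studies the first index $d$ at which the prediction fails. In \cite{MRS} the error is shown to be divisible by $d$, and its coordinates in a specially constructed integral basis of a real cyclotomic field are estimated. This leaves $d\in\{3,5,7,15\}$, and these values are excluded by a case analysis on the order of $u$. That proof uses induction on the order and relies on \cite{Mar} for prime power orders. The later work on $\SL(2,q)$ in \cite{RS19} quotes Theorem~\ref{Main} and follows the same strategy, and we know of no other proof.

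The new step here is Lemma~\ref{Genuine}. We regard $\psi_d-\psi_{d-1}$ as a virtual character of $\langle u\rangle$. Its constituents of negative multiplicity are indexed by a subset of the interval $(-d,d)$. As usual in the HeLP Method, multiplicities are invariant under the Galois automorphisms fixing the character values, and it turns out that these automorphisms move every non-zero index out of the interval. Hence $\psi_d-\psi_{d-1}$ is a character of degree $2$, and one congruence identifies it. This removes the integral basis, the estimates, the case analysis on $d$ and the induction on the order. The proof covers prime power orders too, and uses no earlier result specific to the units of $\Z\PSL(2,q)$.

For completeness we also recall how Theorem~\ref{Main} and known results on units of the other orders give \cite[Theorem~1.2]{MRS}.

\begin{theorem}\label{FM}
The group $\PSL(2,p)$ satisfies the Zassenhaus Conjecture whenever $p$ is a Fermat or Mersenne prime.
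\end{theorem}

Our argument does need the order to be odd: Lemma~\ref{Orbit} below is false for $d=2$, $j=1$ and $k$ odd. This agrees with \cite{RS17}, where the HeLP Method is shown to be insufficient for units whose order is twice a prime greater than $3$.

Section~\ref{Prelim} states the facts that we quote, Section~\ref{NT} contains two elementary lemmas, and the theorems are proved in Section~\ref{Proof}.

\section{Preliminaries}\label{Prelim}

We write $|g|$ for the order of a group element $g$ and $\V(\Z G)$ for the group of units of augmentation $1$ in $\Z G$. The partial augmentation $\eps_g(u)$ of $u\in\Z G$ is the sum of the coefficients of $u$ over the conjugacy class of $g$. Brauer characters for a prime $t$ are formed with a fixed choice of the usual isomorphism between $\overline{\F}_t^{\times}$ and the complex roots of unity of order coprime with $t$. We call the image of an element under this isomorphism its lift.

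The proof of Theorem~\ref{Main} uses four standard results on torsion units.

\begin{theorem}\label{Known}
The following hold for every finite group $G$ and every $u\in\V(\Z G)$ of finite order $n$.
\begin{enumerate}
\item\label{Criterion} \cite[Theorem~2.5]{MRSW} If all partial augmentations of all powers of $u$ are non-negative, then $u$ is rationally conjugate to an element of $G$.
\item\label{BH} (Berman--Higman, \cite[Proposition~1.5.1]{JR}) Either $u=1$ or $\eps_1(u)=0$.
\item\label{Orders} \cite[Theorem~2.3]{Her} $\eps_g(u)=0$ unless $|g|$ divides $n$.
\item\label{Brauer} \cite[Theorem~3.2]{Her} Let $t$ be a prime dividing $|G|$ but not $n$. Let $\Theta$ be a representation of $G$ over $\overline{\F}_t$ with Brauer character $\psi$, and extend $\Theta$ linearly to $\Z G$. Then the sum of the lifts of the eigenvalues of $\Theta(u)$ equals $\sum_g\eps_g(u)\psi(g)$, where $g$ runs through representatives of the $t$-regular conjugacy classes of $G$.
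\end{enumerate}
\end{theorem}

About $\PSL(2,q)$ we need the following well-known facts, cf.\ \cite[Lemma~1.2]{Mar}.

\begin{lemma}\label{Group}
Let $G=\PSL(2,q)$, with $q$ a power of the prime $t$. To each $g\in G$ of order coprime with $2q$ one can attach a complex root of unity $\omega_g$ of order $|g|$ so that:
\begin{enumerate}
\item\label{Classes} If $\omega_h\in\{\omega_g,\omega_g^{-1}\}$, then $g$ and $h$ are conjugate in $G$.
\item\label{Sym} For each $m\ge0$ there is a representation $\Theta_m$ of $G$ over $\overline{\F}_t$ whose Brauer character satisfies $\psi_m(g)=\sum_{j=-m}^m\omega_g^j$ for all such $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|g|$ is odd, $g$ has a preimage of order $|g|$ in $\SL(2,q)$. This matrix is diagonalizable over $\overline{\F}_t$, with eigenvalues $\gamma^{\pm1}$ of order $|g|$. Let $\omega_g$ be the lift of $\gamma^2$. Squaring is injective on roots of unity of odd order, and semisimple elements of $\SL(2,q)$ with the same eigenvalues are conjugate \cite[\S38]{Dor}. This gives \eqref{Classes}. For \eqref{Sym}, take the $2m$-th symmetric power of the natural representation of $\SL(2,q)$. It factors through $G$, and $g$ acts on it with eigenvalues $\gamma^{2j}$, $-m\le j\le m$.
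\end{proof}

\section{Number theoretical results}\label{NT}

In this section $n$ is an odd positive integer. For $x\in\Z$ let $\|x\|$ be the distance from $x$ to the nearest multiple of $n$.

\begin{lemma}\label{Orbit}
Let $d,k,j$ be positive integers with $n=dk$, $k>1$ and $j<d$. Then there is an integer $a$ coprime with $n$ such that $a\equiv\pm1\bmod k$ and $\|aj\|>j$.
\end{lemma}

\begin{proof}
If $k\le5$, take $a=k-1$. It equals $2$ or $4$, so it is coprime with $n$, and $j<aj<n-j$.

Let $k\ge7$. Since $d\nmid j$, there is a prime $p$ such that $j=p^rj'$ with $p\nmid j'$ and $p^{r+1}\mid d$. The integer $c=n/p^{r+1}$ is divisible by $k$ and by every prime divisor of $n$ other than $p$. Choose $s$ with $sj'\equiv\frac{p-1}{2}\bmod p$. The numbers $1+sc$ and $1-sc$ add up to $2$, so one of them, say $a$, is not divisible by $p$. Then $a$ is coprime with $n$, $a\equiv1\bmod k$, and
\[
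aj-j=\pm sj'\,\frac np\equiv\pm\frac{p-1}{2p}\,n \mod n.
\]
Therefore $\|aj\|\ge\frac{p-1}{2p}\,n-j\ge\frac n3-j>j$, the last step because $6j<kd=n$.
\end{proof}

\begin{lemma}\label{Rigid}
Let $\zeta$ be a complex primitive $n$-th root of unity, let $\eta,\rho\in\langle\zeta\rangle$ and let $p$ be an odd prime. If
\[
\eta+\eta^{-1}-\rho-\rho^{-1}\in p(1-\rho)\Z[\zeta],
\]
then $\eta\in\{\rho,\rho^{-1}\}$.
\end{lemma}

\begin{proof}
Put $N(x)=|\mathrm N_{\Q(\zeta)/\Q}(x)|^{1/\varphi(n)}$, where $\varphi$ is Euler's function. Then $N$ is multiplicative, $N(p)=p$, and $N(x)\ge1$ for $0\ne x\in\Z[\zeta]$. If $\omega\in\langle\zeta\rangle$ has order $m>1$, then $N(1-\omega)=\Phi_m(1)^{1/\varphi(m)}$, with $\Phi_m$ the $m$-th cyclotomic polynomial. Recall that $\Phi_m(1)=\ell$ if $m$ is a power of a prime $\ell$, and $\Phi_m(1)=1$ otherwise. As $m$ is odd, we get $N(1-\omega)\le\sqrt3$, with equality exactly when $m=3$.

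The element in the statement equals $\eta^{-1}(1-\eta\rho)(1-\eta\rho^{-1})$. Suppose that it is not zero. Then $\rho\ne1$ and
\[
3\ge N(1-\eta\rho)\,N(1-\eta\rho^{-1})\ge p\,N(1-\rho)\ge3 .
\]
So equality holds throughout, and both $\eta\rho$ and $\eta\rho^{-1}$ have order $3$. Their quotient is $\rho^2$, so $\rho$, being of odd order, has order $3$ too. But then $N(1-\rho)=\sqrt3$ and the last inequality is strict, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Proof}

Let $G=\PSL(2,q)$ and let $u$ be a unit of $\Z G$ of order $n>1$ coprime with $2q$. Since $n$ is odd, $u$ has augmentation $1$. Put $C=\langle u\rangle$. Characters of $C$ are not assumed to be irreducible, and a virtual character is a difference of characters.

Let $T$ be a set of representatives of the conjugacy classes of elements of $G$ of order dividing $n$. By Theorem~\ref{Known}.\eqref{Orders}, the partial augmentations of every $v\in C$ vanish outside these classes, so $\sum_{g\in T}\eps_g(v)=1$. For $m\in\Z$ define a real-valued function on $C$ by
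\[
\lambda_m(v)=\sum_{g\in T}\eps_g(v)\,(\omega_g^m+\omega_g^{-m}).
\]
It depends only on $\pm m$ modulo $n$. For $a$ coprime with $n$, let $\sigma_a$ be the automorphism of the $n$-th cyclotomic field that raises the $n$-th roots of unity to the $a$-th power. Then
\begin{equation}\label{Galois}
\sigma_a\circ\lambda_m=\lambda_{am}.
\end{equation}
By Theorem~\ref{Known}.\eqref{Brauer} and Lemma~\ref{Group}.\eqref{Sym}, the representation $v\mapsto\Theta_m(v)$ of $C$ has Brauer character $1+\lambda_1+\dots+\lambda_m$. As $|C|$ is coprime with $q$, it follows that
\begin{equation}\label{Positive}
1+\lambda_1+\dots+\lambda_m\ \text{ is an ordinary character of $C$ of degree $2m+1$, for every } m\ge0 .
\end{equation}
In particular, each $\lambda_m$ is a virtual character of degree $2$.

No non-trivial linear character of $C$ is real, because $n$ is odd. So the non-trivial constituents of a real-valued character come in pairs $\chi,\chi^{-1}$. In degree $3$ this gives:
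\begin{equation}\label{Three}
\text{if $1+\lambda_m$ is a character, then $\lambda_m=\chi+\chi^{-1}$ for some linear character $\chi$ of $C$,}
\end{equation}
where $\chi$ may be trivial.

By \eqref{Positive} and \eqref{Three} we have $\lambda_1=\xi+\xi^{-1}$ for a linear character $\xi$, which we fix. It is faithful. Indeed, suppose that $v\in\ker\xi$ has prime order $p$. By Theorem~\ref{Known}.\eqref{BH} and \eqref{Orders}, only elements $g$ of order $p$ contribute to $\lambda_1(v)$. Applying the trace of the $p$-th cyclotomic field over $\Q$ to the equation $\lambda_1(v)=2$ then gives $-2=2(p-1)$, which is absurd. Thus the linear characters of $C$ are the powers of $\xi$, and $\zeta=\xi(u)$ is a primitive $n$-th root of unity.

We will show that
\begin{equation}\label{Goal}
\lambda_m=\xi^m+\xi^{-m}\quad\text{for every } m\ge1 .
\end{equation}
This implies the theorem, much as in \cite[Lemma~4.1]{MRS}. Indeed, for $1\ne g\in T$, the orthogonality relations for $n$-th roots of unity, Lemma~\ref{Group}.\eqref{Classes} and \eqref{Goal} give
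\[
\eps_g(u)=\frac1n\sum_{m=1}^n\lambda_m(u)\,\omega_g^{-m}
=\frac1n\sum_{m=1}^n(\zeta^m+\zeta^{-m})\,\omega_g^{-m}\in\{0,1\},
\]
and the other partial augmentations of $u$ are zero. The same argument applies to every non-trivial power of $u$, so Theorem~\ref{Known}.\eqref{Criterion} yields the result.

Suppose that \eqref{Goal} fails, and let $d$ be the least positive index at which it does. We have $d\equiv a\gcd(d,n)\bmod n$ for some $a$ coprime with $n$. By \eqref{Galois}, the equality in \eqref{Goal} then fails at $\gcd(d,n)$ too, so $d$ divides $n$. Moreover, $d\ne1$ by the choice of $\xi$, and $d\ne n$ because $\lambda_n$ is the constant $2$. Hence $n=dk$ with $d,k>1$.

\begin{lemma}\label{Genuine}
There is a linear character $\chi$ of $C$ with $\lambda_d=\chi+\chi^{-1}$.
\end{lemma}

\begin{proof}
For $j\in\Z$ let $\mu_j\in\Z$ be the multiplicity of $\xi^j$ in $\lambda_d$. If $a$ is coprime with $n$ and $a\equiv\pm1\bmod k$, then $ad\equiv\pm d\bmod n$. By \eqref{Galois}, $\sigma_a$ fixes $\lambda_d$, and so $\mu_{aj}=\mu_j$. In particular $\mu_j=\mu_{-j}=\mu_{\|j\|}$.

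By \eqref{Positive} and the minimality of $d$,
\[
\lambda_d+\sum_{-d<j<d}\xi^j
\]
is a character. The $\xi^j$ in this sum are distinct, as $2d<n$. Hence $\mu_0\ge-1$, and $\mu_j<0$ is possible only if $\|j\|<d$.

Assume that $\mu_j<0$ for some $j$ with $0<j<d$, and take the largest such $j$. For $a$ as in Lemma~\ref{Orbit} we have $\mu_{\|aj\|}=\mu_j<0$, so $j<\|aj\|<d$, against the choice of $j$. Therefore $1+\lambda_d$ is a character, and \eqref{Three} applies.
\end{proof}

It remains to identify $\chi$. We use a congruence in the spirit of \cite[Proposition~3.2]{MRS}, whose proof there is due to H.~Lenstra. For us a single prime suffices. Write $\omega_g=\zeta^{x_g}$ for $g\in T$, and put
\[
F(X)=\sum_{g\in T}\eps_g(u)\,(X^{x_g}+X^{-x_g})-X-X^{-1},
\]
so that $F(\zeta^m)=\lambda_m(u)-\zeta^m-\zeta^{-m}$ for all $m$. As $F(1)=0$, we have $F=(1-X)H$ with $H\in\Z[X,X^{-1}]$. Let $p$ be a prime divisor of $d$. The minimality of $d$ gives $F(\zeta^{d/p})=0$, and since $\zeta^{d/p}\ne1$, also $H(\zeta^{d/p})=0$. From $H(X^p)\equiv H(X)^p\bmod p$ we get $H(\zeta^d)\in p\,\Z[\zeta]$. Consequently
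\[
\chi(u)+\chi(u)^{-1}-\zeta^d-\zeta^{-d}=F(\zeta^d)\in p(1-\zeta^d)\Z[\zeta].
\]
By Lemma~\ref{Rigid}, $\chi(u)=\zeta^{\pm d}$. As $u$ generates $C$, this means $\chi=\xi^{\pm d}$, so $\lambda_d=\xi^d+\xi^{-d}$, contrary to the choice of $d$. This proves \eqref{Goal} and Theorem~\ref{Main}. \qed

\begin{proof}[Proof of Theorem~\ref{FM}]
This deduction is the one indicated in \cite{Mar,MRS}. Let $G=\PSL(2,p)$ and let $u\in\V(\Z G)$ have order $n$. If $p\mid n$, then $n=p$ and $u$ is rationally conjugate to an element of $G$, by results of Wagner \cite[Propositions~6.1 and~6.3]{Her}. If $p\nmid n$, then $G$ has an element of order $n$ \cite[Proposition~6.7]{Her}, so $n$ divides $(p-1)/2$ or $(p+1)/2$. One of these numbers is odd and the other is a power of $2$. For odd $n$ apply Theorem~\ref{Main}. Units of $2$-power order in $\V(\Z G)$ are rationally conjugate to elements of $G$ by \cite[Theorem~1]{Mar}.
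\end{proof}

\end{document}
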